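\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LDI}{\mathrm{LDI}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Finite-Time Law for the Linear Dependence Index (LDI)\\ of Ordered and Chaotic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size and the fluctuations of the Linear Dependence Index (LDI), and hence of the Generalized Alignment Index (GALI), on every orbit, at every time and for any number $N$ of degrees of freedom. When the $m$ initial deviation vectors form a random orthonormal set, $\ln\LDI_m^2$ differs from an explicit Gaussian variable by an error whose mean square is bounded by an absolute constant. The mean and variance depend only on the singular values of the tangent map, about which nothing is assumed. For large systems the law shows that $\LDI_N$ is exponentially small in $N$ even on invariant tori, that a localized instability first produces a doubly exponential decay, and that the familiar exponential law for chaotic orbits has a prefactor growing at least like $\sqrt{m!}$.
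\end{abstract}

\section{Introduction}

Ordered and chaotic orbits of a Hamiltonian system are usually told apart by following small deviations from them. The basic quantities are the Lyapunov exponents $\sigma_1\ge\sigma_2\ge\cdots$, whose existence was established by Oseledec \cite{O} and whose computation was worked out by Benettin et al.\ \cite{BGGS}. Since they converge slowly, quicker indicators have been devised, among them FLI \cite{FLG}, MEGNO \cite{CS}, SALI \cite{S} and its generalization GALI$_m$ \cite{SBA07}, the volume spanned by $m$ deviation vectors after each has been normalized.

Antonopoulos and Bountis \cite{AB} introduced the Linear Dependence Index $\LDI_m$, the product of the singular values of the matrix formed by these vectors. They found numerically that it equals GALI$_m$, and recommended it for systems with a large number $N$ of degrees of freedom (dof), where it is far cheaper to evaluate. The equality was proved in \cite{SBA08}. For fixed $N$ and large $t$, the index stays roughly constant on a $d$-dimensional torus if $m\le d$ and decays by a power law if $m>d$, while on a chaotic orbit
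\begin{equation}\label{classical}
\LDI_m(t)\propto e^{-[(\sigma_1-\sigma_2)+\cdots+(\sigma_1-\sigma_m)]t}
\end{equation}
\cite{SBA07,SBA08}. Periodic orbits were treated in \cite{MSA}. Recently Sales, Leonel and Antonopoulos \cite{SLA} derived (\ref{classical}) directly for the LDI of maps and flows.

These laws leave the constants of proportionality undetermined, and they do not say when the asymptotic regime begins. In practice, however, one compares the value of the index at a finite time with a threshold such as $10^{-8}$. The dependence of that value on $m$ and on the initial vectors has been examined numerically for ordered orbits in \cite{MMS}.

Related volumes have been studied in random matrix theory. For independent uniform unit vectors, which corresponds to an identity tangent map, see Rouault \cite{Rou}. Gusakova, Heiny and Th\"ale \cite{GHT} proved a central limit theorem for the log-volume of the images of such vectors under a matrix which has bounded condition number and is close to a multiple of an isometry. Their spectral assumptions were weakened in \cite{SL}. These theorems do not cover the LDI. Its initial vectors are dependent, their images are normalized, and the singular values of a tangent map spread over arbitrarily many orders of magnitude.

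Here we prove one law for $\LDI_m(t)$ that is valid for all orbits, ordered, chaotic or sticky, with an error bound independent of the system, of $t$, of $m$ and of $N$. The proof uses two older ideas: comparison of random determinants by Jensen's inequality, as in Barvinok \cite{Bar}, and H\'ajek's description of weighted random subsets by conditioned independent trials \cite{Haj}.

Section \ref{sec:def} defines the index and states the law, and section \ref{sec:proof} proves it. Section \ref{sec:app} applies it first to ordered and then to chaotic orbits of systems with many dof. Section \ref{sec:con} contains our conclusions.

\section{Definition of the LDI and Statement of the Law}\label{sec:def}

Fix an orbit of an $N$ dof Hamiltonian system or of a $2N$-dimensional symplectic map, and put $n=2N$. Let $M=M(t)$ be the tangent map, that is, the matrix solution of the variational equations with $M(0)=I$. For $2\le m\le n$, take orthonormal initial deviation vectors $\vec u_1,\dots,\vec u_m$, forming the columns of a matrix $U$. The unit vectors $M\vec u_j/|M\vec u_j|$ are the columns of a matrix $\mathcal A$, and $\LDI_m$ is the product of the singular values of $\mathcal A$. Thus $\LDI_m^2=\det\mathcal A^\top\mathcal A$, which is $\mathrm{GALI}_m^2$ by the Cauchy--Binet formula, and
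\begin{equation}\label{Y}
Y:=\ln\LDI_m^2=\ln\det(U^\top M^\top MU)-\sum_{j=1}^m\ln|M\vec u_j|^2 .
\end{equation}
We choose $U$ uniformly at random among orthonormal sets. This is the only source of randomness.

Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $M^\top M$, let $\Lambda=\mathrm{diag}(\lambda_i)$, and let $e_m=\sum_{|S|=m}\prod_{i\in S}\lambda_i$. For $m<n$ determine $\kappa>0$ from
\[
p_i=\frac{\lambda_i}{\lambda_i+\kappa},\qquad \sum_{i=1}^np_i=m,
\]
and for $m=n$ put $p_i=1$. Define
\[
\nu=\sum_ip_i(1-p_i),\qquad \nu_0=\frac{m(n-m)}n,\qquad \ell=\ln\frac{1+\nu_0}{1+\nu}.
\]
Concavity gives $\nu\le\nu_0$, so $\ell\ge0$. Next let $\vec g=(g_1,\dots,g_n)$ be a standard Gaussian vector, put $A=\sum_i\lambda_ig_i^2$, and define
\[
b=\E\ln\frac{A}{|\vec g|^2},\qquad \tau^2=\Var\ln A,\qquad
a_i=\E\frac{\lambda_ig_i^2}{A},\qquad
\delta^2=\frac{\sum_i\lambda_i^2}{(\sum_i\lambda_i)^2}.
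\]
The mean and variance in our law are
\begin{equation}\label{params}
\mu=\ln\frac{e_m}{\binom nm}-mb-\ell,\qquad
\Delta^2=2\ell+m\tau^2-\frac{2m^2}{n}\sum_ia_i^2 .
\end{equation}
That $\Delta^2\ge0$ will be seen in (\ref{seminorm}).

We write $\|X\|_p=(\E|X|^p)^{1/p}$. The Wasserstein distance $W_2(X,X')$ is the least value of $\|X-X'\|_2$ over all couplings of the two distributions. \emph{The letters $C,c$ denote positive absolute constants, which may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are absolute too.}

\begin{theorem}\label{main}
For every invertible real $n\times n$ matrix $M$ and every $2\le m\le n$,
\[
W_2\bigl(\ln\LDI_m^2,\ \mu+\Delta\,\mathcal N\bigr)\le C,
\]
where $\mathcal N$ is a standard normal variable.
\end{theorem}

\begin{theorem}\label{tails}
In the same setting let $\Gamma=1+\ell+m\delta^2$, so that $\Gamma\le Cm$. For all $x>0$,
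\[
\Prob\bigl(|\ln\LDI_m^2-\mu|>x\bigr)\le C\exp\bigl(-c\min\{x,\,x^2/\Gamma\}\bigr).
\]
\end{theorem}

In particular, $Y$ has mean $\mu+O(1)$ and standard deviation $\Delta+O(1)$. Along a sequence of systems, orbits, times and orders, there are two basic cases:
\begin{enumerate}
\item If $\Delta$ stays bounded, then $\LDI_m$ equals $e^{\mu/2}$ up to a factor bounded above and below in probability.
\item If $\Delta\to\infty$, then $(Y-\mu)/\Delta$ converges to $\mathcal N$, at rate $C/\Delta$ in $W_2$.
\end{enumerate}
The error cannot be made to vanish as $t\to\infty$. For $n=m=2$ and $\lambda_1/\lambda_2\to\infty$, the variable $Y+\ln(\lambda_1/\lambda_2)$ tends in law to $-\ln(\cos^2\phi\sin^2\phi)$ with $\phi$ uniform, and this is not Gaussian.

Theorem \ref{tails} also controls a whole run made with one choice of initial vectors. Given times $t_1,t_2,\dots$ and $0<\epsilon<1$, a union bound shows that with probability at least $1-\epsilon$,
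\[
|Y(t_i)-\mu(t_i)|\le C\bigl(\sqrt{\Gamma(t_i)\,y_i}+y_i\bigr),\qquad y_i=\ln(2ni/\epsilon),
\]
for all $i$ and all $m$ simultaneously.

\section{Derivation of the Law}\label{sec:proof}

We shall replace each of the two terms in (\ref{Y}) by a sum of independent variables, and then make the two sums independent of each other. Every step has a bounded mean square error. We write $X\simeq X'$ for $\|X-X'\|_2\le C$.

The distribution of $U$ is rotation invariant, and $Y,\mu,\Delta,\Gamma$ do not change when $M$ is multiplied by a scalar. We therefore assume $M^\top M=\Lambda$ and $\tr\Lambda=1$, and put $h(\vec x)=\ln(\vec x^\top\Lambda\vec x)$. Norms of $h$ are taken with respect to the Gaussian measure. We begin with a single deviation vector.

\begin{lemma}\label{one}
We have $\E e^{|h(\vec g)|/4}\le C$ and $\|h\|_4\le C\delta$. The Hermite expansion of $h$ has the form
\[
h=\E h+h_2+h_*,\qquad h_2(\vec g)=\sum_ia_i(g_i^2-1),
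\]
where $h_*$ contains only even degrees $\ge4$, and $\|h_*\|_2\ge c\delta^2$.
\end{lemma}

\begin{proof}
We have $\E A=1$, and $\E A^{-1/4}\le\E|g_1|^{-1/2}<\infty$ by Jensen's inequality. This gives the first bound. Considering $A\ge1/2$ and $A<1/2$ separately, we get $|\ln A|\le2|A-1|(1+|\ln A|)$. The $L^8$ and $L^2$ norms of a Gaussian quadratic polynomial are comparable, so $\|A-1\|_8\le C\delta$. H\"older's inequality gives the second bound.

Since $h$ is even in each coordinate, odd degrees and the products $g_ig_l$, $i\ne l$, do not occur. Integration by parts gives $\frac12\E[h\,(g_i^2-1)]=\frac12\E[g_i\partial_ih]=a_i$.

For the last bound use $\ln A=\int_0^\infty(e^{-y}-e^{-yA})\,dy/y$. Put $\varphi(y)=\E e^{-yA}\ge e^{-y}$ and $\eta_i=2y\lambda_i/(1+2y\lambda_i)$. Under the weight $e^{-yA}/\varphi(y)$ the $g_i$ are independent centered Gaussians of variance $1-\eta_i$. Hence, for $i\ne l$,
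\begin{align*}
-\E[h\,(g_i^2-1)(g_l^2-1)]&=\int_0^\infty\varphi\,\eta_i\eta_l\,\frac{dy}y\ge c\lambda_i\lambda_l,\\
-\E[h\,(g_i^4-6g_i^2+3)]&=3\int_0^\infty\varphi\,\eta_i^2\,\frac{dy}y\ge c\lambda_i^2 .
\end{align*}
Bessel's inequality yields $\|h_*\|_2^2\ge c\sum_{i,l}\lambda_i^2\lambda_l^2=c\delta^4$.
\end{proof}

As $\|h_2\|_2^2=2\sum a_i^2$, it follows that
\begin{equation}\label{seminorm}
\Delta^2-2\ell=m\|h_*\|_2^2+m(1-m/n)\|h_2\|_2^2 .
\end{equation}

We now construct $U$ from an $n\times n$ standard Gaussian matrix $G$ with columns $\vec G_j$. Gram--Schmidt orthogonalization of the \emph{rows} gives the Bartlett decomposition $G=LO$ \cite{Mui}. Here $O$ is a uniform orthogonal matrix, and $L$ is lower triangular, is independent of $O$, and has independent entries with $L_{ii}^2\sim\chi^2_{n-i+1}$. We let $U$ consist of the first $m$ columns of $O$, so that $\vec G_j=L\vec u_j$. The upper left $m\times m$ block of $G$ has its own decomposition $L'O'$, with $(L'_{ii})^2\sim\chi^2_{m-i+1}$.

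For a set $T$ of at most $m$ indices, let $U_T$ be the corresponding rows of $U$, and put
\[
d(T)=\det(U_TU_T^\top),\qquad z(T)=d(T)/\E d(T),
\]
with $d(\emptyset)=1$. Since $L$ is triangular,
\begin{equation}\label{bartlett}
d(\{1,\dots,j\})=\prod_{i\le j}(L'_{ii}/L_{ii})^2 .
\end{equation}
Given the earlier rows, $L'_{ii}$ and $L_{ii}$ are the lengths of the projections of row $i$ of $G$ on two nested subspaces, of dimensions $m-i+1$ and $n-i+1$. So the factors in (\ref{bartlett}) are independent $\mathrm{Beta}(\frac\alpha2,\frac{n-m}2)$ variables, with $\alpha=m-i+1$.

Let $\beta_\alpha$ be a $\mathrm{Beta}(\frac\alpha2,\frac{\alpha'}2)$ variable divided by its mean, with $\beta_\alpha=1$ if $\alpha'=0$. Its product with an independent $\chi^2_{\alpha+\alpha'}/(\alpha+\alpha')$ is distributed as $\chi^2_\alpha/\alpha$. With $\vartheta_\alpha=1/\alpha-1/(\alpha+\alpha')$, Stirling's expansion of the gamma function and of its logarithmic derivatives therefore gives
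\begin{equation}\label{stirling}
\begin{gathered}
\E\ln\beta_\alpha=-\vartheta_\alpha+O(\alpha^{-2}),\qquad
\Var\ln\beta_\alpha=2\vartheta_\alpha+O(\alpha^{-2}),\\
\ln\E\beta_\alpha^s=s(s-1)\vartheta_\alpha+O(\alpha^{-2}).
\end{gathered}
\end{equation}
The last formula holds uniformly for $-\frac14\le s\le3$, and for $s=-3$ if $\alpha\ge7$. Likewise $\ln\chi^2_\alpha$ has variance $2/\alpha+O(\alpha^{-2})\asymp1/\alpha$ and fourth central moment $O(\alpha^{-2})$.

We call a product of independent $\beta_\alpha$, $x<\alpha\le y$, a \emph{beta product over} $(x,y]$. By (\ref{stirling}) such a product $B$ satisfies
\begin{equation}\label{moments}
\E B^s\le\Bigl(\frac{y+1}{x+1}\Bigr)^C\quad\text{for }-\tfrac14\le s\le3,\text{ and for }s=-3\text{ if }x\ge6 .
\end{equation}
The rows of $U$ are exchangeable. Hence, for $T'\subset T$, the ratio $z(T)/z(T')$ is a beta product over $(m-|T|,\,m-|T'|]$.

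The next lemma shows that, whatever the $\lambda_i$ are, the determinant in (\ref{Y}) follows a single minor. Put
\[
k=\min\{m,\lceil\nu\rceil+6\},\qquad T_0=\{1,\dots,m-k\},\qquad
Z=\binom nm\frac{\det(U^\top\Lambda U)}{e_m},
\]
and note that $\nu\le k\le\nu+7$.

\begin{lemma}\label{minor}
The ratio $\Xi=Z/z(T_0)$ satisfies $\E(\Xi+\Xi^{-1/12})\le C$. In particular $\ln Z\simeq\ln z(T_0)$.
\end{lemma}

\begin{proof}
If $m=n$ then $\Xi=1$, so let $m<n$. By Cauchy--Binet, $\E d(S)=1/\binom nm$ for $|S|=m$, and $Z$ is the average of $z(S)$ with weights $\prod_{i\in S}\lambda_i/e_m$.

We generate these weights by auxiliary trials, independent of $U$. Put $\rho_i=\min\{p_i,1-p_i\}$ and $\rho=\sum\rho_i$, so that $\nu\le\rho\le2\nu$. Place each $i$ independently in a set $F$ with probability $2\rho_i$, and select $J\subset F$ by fair coins. Let
\[
T_1=\{i:p_i>1/2\},\qquad T=T_1\setminus F,\qquad S=T\cup J .
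\]
The events $i\in S$ are independent with probabilities $p_i$, and $p_i/(1-p_i)=\lambda_i/\kappa$. So, conditionally on $|S|=m$, the set $S$ has the required weights. Write $\E_*$ for this conditional expectation over the auxiliary trials. If $F$ is also given, $J$ is a uniform subset of $F$ of size $r=m-|T|$. Thus $Z=\E_*Z_F$, where $Z_F$ is the mean of $z(T\cup J)$ over these subsets.

Fix $F$, and let $f=|F|$, $T'=T\cap T_0$ and $y=m-|T'|$. Then
\[
\frac{Z_F}{z(T_0)}=\frac{B_1B_2}{B_3},\qquad
B_1=\frac{Z_F}{z(T)},\quad B_2=\frac{z(T)}{z(T')},\quad B_3=\frac{z(T_0)}{z(T')} .
\]
Here $B_2$ and $B_3$ are beta products over $(r,y]$ and $(k,y]$. If $k<6$, then $T_0$ is empty and $B_3=1$.

To identify $B_1$, let the columns of $K$ be a uniformly chosen orthonormal basis of $\ker U_T$. The matrix $U'=U_{T^c}K$ has $r$ orthonormal columns, and it is uniformly distributed, by invariance under rotations of the coordinates outside $T$. The Schur complement formula gives $d(T\cup J)=d(T)(\det U'_J)^2$. Summing over $J$, we find that $B_1$ is a constant multiple of $\det({U'_F}^{\!\top}U'_F)$. The transpose of $U'_F$ is distributed as an $r\times f$ corner of a uniform orthogonal matrix, so (\ref{bartlett}) applies to it. Since $\E B_1=1$, the variable $B_1$ is distributed as a beta product over $(f-r,f]$.

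Let $\psi(x)=x+x^{-1/12}$. H\"older's inequality with three equal exponents and (\ref{moments}) give
\[
\E\,\psi\Bigl(\frac{Z_F}{z(T_0)}\Bigr)\le2\left(\frac{(f+1)(y+1)^2}{(f-r+1)(r+1)(k+1)}\right)^{C}.
\]
Both $T_0$ and $T_1$ are initial segments. If $T_1\subset T_0$, then $y=r\le f$. Otherwise $y=k+|T_0\cap F|$. In both cases $y\le k+f$. As $\psi$ is convex, we obtain
\[
\E\psi(\Xi)\le C\,\E_*\Theta^{q},\qquad
\Theta=\frac{(1+\rho+|F|)^3}{(1+\rho)(1+|J|)(1+|F\setminus J|)},
\]
with an absolute exponent $q$.

Before conditioning, $|F|$, $|J|$ and $|F\setminus J|$ are each a sum of independent Bernoulli variables, with means $2\rho$, $\rho$ and $\rho$. On the event
\[
\mathcal E=\{|F|\le4\rho,\ |J|\ge\rho/2,\ |F\setminus J|\ge\rho/2\}
\]
we have $\Theta\le C$. Chernoff's bounds give $\Prob(\mathcal E^c)\le3e^{-\rho/8}$, so by Cauchy--Schwarz
\[
\E[\Theta^q;\mathcal E^c]\le C(1+\rho)^{3q}e^{-\rho/16}.
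\]
When the mean of a sum of independent Bernoulli variables is an integer, it is a most probable value \cite{Dar}. The variable $|S|$ has mean $m$ and variance $\nu$, so Chebyshev's inequality gives $\Prob(|S|=m)\ge c(1+\nu)^{-1/2}$. Therefore
\[
\E_*\Theta^q\le C+C(1+\rho)^{3q+1/2}e^{-\rho/16}\le C .
\]
The last assertion of the lemma follows from $\ln^2x\le C\psi(x)$.
\end{proof}

Only some of the factors of $z(T_0)$ fluctuate appreciably. Put
\[
k_1=\min\{\lfloor m/2\rfloor,\,n-m\},\qquad
\mathcal I=\{i:\ k<m-i+1\le k_1\},
\]
\[
X=\sum_{i\in\mathcal I}\bigl(\ln(L'_{ii})^2-\E\ln(L'_{ii})^2\bigr).
\]

\begin{lemma}\label{sum}
We have $\ln z(T_0)\simeq X-\ell$ and $\Var X=2\ell+O(1)$. Moreover $\ln\E z(T_0)^s=s(s-1)\ell+O(1)$ for $|s|\le1/4$.
\end{lemma}

\begin{proof}
Here $z(T_0)$ is a beta product over $(k,m]$ with $\alpha'=n-m$. We have
\[
\sum_{k<\alpha\le k_1}\frac1\alpha=\ell+O(1),\qquad
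\sum_{k_1<\alpha\le m}\vartheta_\alpha\le C,\qquad
\sum_{\alpha\le k_1}\frac1{\alpha+n-m}\le1 .
\]
The first relation holds because $1+k\asymp1+\nu$, $1+k_1\asymp1+\nu_0$ and $\ell\ge0$. It gives the variance of $X$. The second holds because $\vartheta_\alpha\le\min\{1/\alpha,(n-m)/\alpha^2\}$. Together the three give $\sum_{k<\alpha\le m}\vartheta_\alpha=\ell+O(1)$. By (\ref{stirling}) we get the formula for the moments, and also $\E\ln z(T_0)=-\ell+O(1)$.

In the logarithm of (\ref{bartlett}), the terms with $\alpha>k_1$ have bounded total variance by the second relation. The terms $\ln L_{ii}^2$, $i\in\mathcal I$, have bounded total variance by the third. What remains after centering is $X$.
\end{proof}

We turn to the lengths of the deviation vectors. The orthogonality of the $\vec u_j$ turns out to affect only the quadratic part of $h$.

\begin{lemma}\label{lengths}
We have $\sum_{j\le m}h(\vec u_j)\simeq mb+V$, where
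\[
V=\sum_{j=1}^m\bigl(h(\vec G_j)-\E h\bigr)-\frac mn\sum_{j=1}^nh_2(\vec G_j).
\]
\end{lemma}

\begin{proof}
Put $\Phi(L,\vec u)=h(L\vec u)-h(\sqrt n\,\vec u)$. We first show that
\begin{equation}\label{close}
\E\,\Phi(L,\vec u_1)^2\le C/n .
\end{equation}
For $n<10$ this follows from Lemma \ref{one}, so let $n\ge10$. Let $\vec w$ consist of the first $r$ entries of $\vec G_1$, and let $Q_r=|\vec w|^2$. The sum $\sum_{i\le r}U_{i1}^2$ is the squared length of the projection of the first coordinate vector on the span of the first $r$ rows of $G$. It therefore equals $\vec w^\top(\vec w\vec w^\top+W)^{-1}\vec w$, where $W$ is the $r\times r$ Wishart matrix built from the other $n-1$ columns. For $r<n$, the variable $R_r=|\vec w|^2/(\vec w^\top W^{-1}\vec w)$ is $\chi^2_{n-r}$ distributed and independent of $\vec G_1$ \cite[Theorem 3.2.12]{Mui}. With $R_n=0$, the rank-one update formula gives
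\[
\sum_{i\le r}U_{i1}^2=\frac{Q_r}{\xi_r},\qquad \xi_r=Q_r+R_r .
\]
Summing by parts, with $\lambda_{n+1}=0$, we find
\[
e^{-\Phi(L,\vec u_1)}=\sum_{r=1}^n\omega_r\frac n{\xi_r},\qquad
\omega_r=\frac{(\lambda_r-\lambda_{r+1})Q_r}{\vec G_1^\top\Lambda\vec G_1}.
\]
The $\omega_r$ are nonnegative, sum to one and depend only on $\vec G_1$. The function $x+x^{-1}-2$ is convex and dominates $\ln^2x$. Hence
\[
\E\Phi^2\le\E\sum_r\omega_r\frac{(\xi_r-n)^2}{n\xi_r}
\le\frac1n\Bigl(\E\sum_r\omega_r(\xi_r-n)^4\Bigr)^{1/2}\Bigl(\E\sum_r\omega_r\xi_r^{-2}\Bigr)^{1/2}.
\]
By the independence of $R_r$ and $\omega_r$, and by Doob's maximal inequality,
\begin{align*}
\E\sum_r\omega_r(\xi_r-n)^4&\le8\,\E\max_r(Q_r-r)^4+8\max_r\E(R_r-n+r)^4\le Cn^2,\\
\E\sum_r\omega_r\xi_r^{-2}&\le\E Q_{\lceil n/2\rceil}^{-2}+\max_{r<n/2}\E R_r^{-2}\le Cn^{-2}.
\end{align*}
This proves (\ref{close}).

Next, every square integrable function $f$ on the unit sphere satisfies
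\begin{equation}\label{funk}
\Var\sum_{j\le m}f(\vec u_j)\le2m\Var f(\vec u_1).
\end{equation}
Indeed, given $\vec u_1$, the vector $\vec u_2$ is uniform on the equator orthogonal to it. By the Funk--Hecke formula, averaging over equators annihilates spherical harmonics of odd degree, and multiplies those of degree $2l\ge2$ by $(-1)^l\prod_{i=1}^l\frac{2i-1}{n+2i-3}$. This has modulus at most $1/(n-1)$. So each covariance is at most $\Var f(\vec u_1)/(n-1)$, and (\ref{funk}) follows.

Apply (\ref{funk}) to $\Phi(L,\cdot)$ conditionally on $L$, which is independent of $U$. Denote the uniform probability on the sphere by $d\vec u$, and note that $\int h(L\vec u)\,d\vec u=\int h(G\vec u)\,d\vec u$. By (\ref{close}) and $m\le n$,
\[
\sum_{j\le m}h(\vec u_j)\simeq mb+\sum_{j\le m}h(\vec G_j)-m\int h(G\vec u)\,d\vec u .
\]
Direct integration gives $\int h_2(G\vec u)\,d\vec u=\frac1n\sum_{j\le n}h_2(\vec G_j)$. Finally, $G\vec u$ and $G\vec u'$ are standard Gaussian vectors with correlation $\vec u\cdot\vec u'$. If $h_l$ is the Hermite component of degree $l$, then
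\[
\E\Bigl(\int h_*(G\vec u)\,d\vec u\Bigr)^2=\sum_{l\ge4}\|h_l\|_2^2\iint(\vec u\cdot\vec u')^l\,d\vec u\,d\vec u'\le\frac{3\tau^2}{n(n+2)} .
\]
After multiplication by $m^2$ this is still bounded.
\end{proof}

The sums $X$ and $V$ are built from the same matrix $G$. They can be separated because $X$ involves only rows $i>m/2$, which carry little weight in $h$.

\begin{lemma}\label{decouple}
On an extended probability space there is a variable $\tilde V\simeq V$ which has the distribution of $V$ and is independent of $X$.
\end{lemma}

\begin{proof}
If $\mathcal I$ is empty there is nothing to prove. Otherwise $m\ge14$, and $i\ge i_0:=\lfloor m/2\rfloor+1$ for all $i\in\mathcal I$. The variables $L'_{ii}$, $i\in\mathcal I$, are independent of the collection $\mathcal F$ formed by the other entries of $L'$, by $O'$, and by the entries of $G$ outside the $m\times m$ block. Replace them by independent copies, and let $\tilde V$ be the resulting value of $V$. It has the distribution of $V$ and is independent of $X$, and $\E(V-\tilde V)^2=2\E\Var(V|\mathcal F)$.

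The replaced variables have a joint density $e^{-\mathcal U}$ on the positive orthant with $\mathrm{Hess}\,\mathcal U\ge I$. For such a density, $\Var f\le\E|\nabla f|^2$ \cite{BL}. Changing $L'_{ii}$ alters only the first $m$ entries of row $i$ of $G$, so
\[
\frac{\partial V}{\partial L'_{ii}}=2\sum_{j\le m}\Bigl(\frac{\lambda_i}{\vec G_j^\top\Lambda\vec G_j}-\frac mn a_i\Bigr)G_{ij}O'_{ij}.
\]
The rows of $O'$ are unit vectors and $\sum a_i=1$. By Cauchy--Schwarz,
\[
\E\Var(V|\mathcal F)\le8m\sum_{i\in\mathcal I}\Bigl(\E\frac{\lambda_i^2g_i^2}{A^2}+a_i^2\Bigr)
\le8m\Bigl(\E\frac{\lambda_{i_0}}A+\max_{i\in\mathcal I}a_i\Bigr).
\]
Since $A\ge\lambda_i(g_1^2+\dots+g_i^2)$, we have $\E(\lambda_{i_0}/A)\le1/(i_0-2)$ and $a_i\le1/i$. The right side is therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equation (\ref{Y}) and Lemmas \ref{minor}--\ref{decouple} give $Y\simeq\mu+X-\tilde V$. We use Rio's theorem \cite{Rio,Bob}: if $\zeta_j$ are independent centered variables with $D^2=\sum\E\zeta_j^2>0$, then
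\[
W_2\Bigl(\sum\zeta_j,\ D\mathcal N\Bigr)\le\frac CD\Bigl(\sum\E\zeta_j^4\Bigr)^{1/2}.
\]
In distribution, $X-\tilde V$ is such a sum. Up to sign its terms are centered variables $\ln\chi^2_\alpha$, together with $m$ copies of $h_*+(1-\frac mn)h_2$ and $n-m$ copies of $\frac mnh_2$.

Every term satisfies $\E\zeta^4\le C\E\zeta^2$. For the first kind this follows from the moments given after (\ref{stirling}). For the other two note that $\|h_2\|_4\le C\|h_2\|_2\le C\delta\le C$. This settles the third kind. For the second kind, Lemma \ref{one} then gives $\E\zeta^4\le C\delta^4$ and $\E\zeta^2\ge\|h_*\|_2^2\ge c\delta^4$.

Hence $W_2(X-\tilde V,D\mathcal N)\le C$. By Lemma \ref{sum} and (\ref{seminorm}),
\[
D^2=\Var X+m\|h_*\|_2^2+m(1-m/n)\|h_2\|_2^2=\Delta^2+O(1).
\]
So $|D-\Delta|\le C$, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
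Write
\begin{equation}\label{three}
Y-\mu=\ln\Xi+\bigl(\ln z(T_0)+\ell\bigr)-\sum_{j\le m}\bigl(h(\vec u_j)-b\bigr).
\end{equation}
For $|s|\le1/16$, the moment generating functions of the first two terms are at most $C$ and $Ce^{s^2\ell}$, by Lemmas \ref{minor} and \ref{sum}.

For the third term we use an inequality of Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}: the columns of a uniform matrix in $SO(n)$ satisfy $\E\prod_jf_j(\vec u_j)\le\prod_j\|f_j(\vec u_j)\|_2$ for nonnegative $f_j$. As $h$ is even, the sign of the determinant of $O$ plays no role. In $h(\vec g)=h(\vec g/|\vec g|)+\ln|\vec g|^2$ the two terms are independent, so Jensen's inequality gives
\[
\E e^{2s(h(\vec u_1)-b)}\le\E e^{2s(h(\vec g)-\E h)}\le1+Cs^2\delta^2 .
\]
The last step uses $e^x\le1+x+x^2e^{|x|}$, Cauchy--Schwarz and Lemma \ref{one}. The third term thus has moment generating function at most $e^{Cs^2m\delta^2}$.

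H\"older's inequality applied to (\ref{three}) yields $\E e^{s(Y-\mu)}\le Ce^{Cs^2\Gamma}$ for $|s|\le1/48$. Markov's inequality with $s=\pm c\min\{1,x/\Gamma\}$ finishes the proof.
\end{proof}

Some authors start from independent random vectors and do not orthogonalize them. This case follows by passing to a limit.

\begin{corollary}\label{indep}
If the $\vec u_j$ are independent and uniform on the sphere, Theorem \ref{main} holds with
\[
\ell=\ln\frac{1+m}{1+\nu},\qquad \mu=\ln(m!\,e_m)-m\,\E\ln A-\ell,\qquad \Delta^2=2\ell+m\tau^2 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} in dimension $n'>n$ to the eigenvalues $\lambda_1,\dots,\lambda_n,\epsilon,\dots,\epsilon$. Let $\epsilon\to0$ and then $n'\to\infty$. The first $n$ rows of $\sqrt{n'}\,U$ converge in law to a standard Gaussian matrix, whose columns have independent uniform directions. The parameters (\ref{params}) converge to those stated, since $\binom{n'}m\sim n'^m/m!$ and $\E\ln\chi^2_{n'}-\ln n'\to0$. Finally, $W_2$ is lower semicontinuous under convergence in law.
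\end{proof}

As a check, $M=I$ and $m=n$ give $\mu=-n-\frac12\ln n+O(1)$ and $\Delta^2=2\ln n+O(1)$, in agreement with \cite{Rou}.

\section{Application to Multidimensional Hamiltonian Systems}\label{sec:app}

We now drop the normalization of $\tr\Lambda$ and evaluate the law in three situations. The gap after the $m$th eigenvalue will be measured by
\[
\varepsilon_m=\Bigl(\sum_{i\le m}\lambda_i^{-1}\Bigr)\Bigl(\sum_{i>m}\lambda_i\Bigr).
\]
Sorting the sets $S$ by their number $r$ of indices above $m$, we get
\[
1\le\frac{e_m}{\lambda_1\cdots\lambda_m}\le\sum_{r\ge0}\frac{\varepsilon_m^r}{(r!)^2}.
\]
For $m<n$, the equal numbers $\sum_{i\le m}(1-p_i)$ and $\sum_{i>m}p_i$ are bounded by $\kappa\sum_{i\le m}\lambda_i^{-1}$ and $\kappa^{-1}\sum_{i>m}\lambda_i$ respectively. Hence $\nu\le2\sqrt{\varepsilon_m}$, which is also true for $m=n$. Consequently
\begin{equation}\label{gap}
\mu=\sum_{i\le m}\ln\lambda_i-mb-\ln\binom nm-\ln(1+\nu_0)+O(1)\qquad\text{if }\varepsilon_m\le1 .
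\end{equation}

Consider first an ordered orbit on an $N$-dimensional torus with nondegenerate twist. By this we mean that
\[
M(t)=P(t)\begin{pmatrix}I&t\Omega\\0&I\end{pmatrix}P(0)^{-1},
\]
with $P(t)$ and $P(t)^{-1}$ bounded and $\det\Omega\ne0$. In action-angle variables, $\Omega$ is the derivative of the frequencies with respect to the actions. Then $N$ of the $\lambda_i$ grow like $t^2$ and the others decay like $t^{-2}$, so $\varepsilon_N\le1$ at all large times. We take $m=N$, the highest order at which the index levels off.

\begin{corollary}\label{torus}
Let $m=N$ and $\varepsilon_N\le1$. Let $\lambda_{\rm a}$ and $\lambda_{\rm g}$ be the arithmetic and geometric means of $\lambda_1,\dots,\lambda_N$. Then
\[
-N\ln\frac{\lambda_{\rm a}}{\lambda_{\rm g}}-C\ \le\ \mu+N\ln2+\tfrac12\ln N\ \le\ C,
\]
and $\Prob(\LDI_N>2^{-N/4})\le Ce^{-cN}$.
\end{corollary}

\begin{proof}
By (\ref{gap}) and Stirling's formula,
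\[
\mu=N(\ln\lambda_{\rm g}-b)-2N\ln2-\tfrac12\ln N+O(1).
\]
The function $(y_1,\dots,y_N)\mapsto\E\ln\sum_{i\le N}e^{y_i}g_i^2$ is convex and symmetric. Therefore
\[
b\ge\ln\lambda_{\rm g}+\E\ln\chi^2_N-\E\ln\chi^2_{2N}=\ln(\lambda_{\rm g}/2)+O(1/N).
\]
In the other direction, $\sum_{i>N}\lambda_i\le N^{-2}\varepsilon_N\sum_{i\le N}\lambda_i$. Jensen's inequality then gives $b\le\ln(\tr\Lambda/n)\le\ln(\lambda_{\rm a}/2)+N^{-2}$. The probability bound follows from Theorem \ref{tails}, since $\Gamma\le CN$.
\end{proof}

The typical level $e^{\mu/2}$ of $\LDI_N$ on any such torus is thus at most $C\,2^{-N/2}N^{-1/4}$. This order is attained by identical free rotors, for which $P=\Omega=I$. Any fixed threshold, such as the value $10^{-8}$ used in \cite{AB} for small $N$, will therefore label these ordered orbits as chaotic when $N$ is large. A threshold is better applied to $\LDI_N^{1/N}$, whose logarithm has fluctuations $O(N^{-1/2})$ and stays bounded as long as $\lambda_{\rm a}/\lambda_{\rm g}$ does.

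We pass to the chaotic case, beginning with the early stage of an instability in one direction. Put $\Sigma=\sum_{i\ge2}\lambda_i$ and $x=\lambda_1/\Sigma$.

\begin{corollary}\label{onset}
If $m^2\lambda_2\le\Sigma$, then
\[
\mu=\ln(1+mx)-m\,\E\ln(1+xg_1^2)+O(1),\qquad \Gamma\le C(1+m\min\{1,x^2\}).
\]
In particular, if $x\to0$ and $mx\to\infty$, then $(\ln\LDI_m)/(mx)\to-\frac12$ in probability.
\end{corollary}

\begin{proof}
Draw $r\le m$ indices independently from $\{2,\dots,n\}$ with probabilities $\lambda_i/\Sigma$. They are distinct with probability at least $1-\binom r2\lambda_2/\Sigma\ge\frac12$. Hence $e_r(\lambda_2,\dots,\lambda_n)\asymp\Sigma^r/r!$, and so $e_m\asymp(1+mx)\Sigma^m/m!$. The hypothesis implies $n>m^2$, which gives $\binom nm\asymp n^m/m!$.

From $\Sigma/(\lambda_2+\kappa)\le\sum_{i\ge2}p_i\le m$ we get $p_2\le m\lambda_2/\Sigma\le\frac12$. Thus $\nu\ge(m-1)/2$ and $\ell=O(1)$.

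Write $A=\Sigma\,(xg_1^2+A')$. Lemma \ref{one}, applied to $\lambda_2,\dots,\lambda_n$, gives $\E|\ln A'|\le C/m$. Replacing $A'$ by $1$ changes $\ln A$ by at most $|\ln A'|$, so
\[
b=\ln(\Sigma/n)+\E\ln(1+xg_1^2)+O(1/m).
\]
This proves the formula for $\mu$. The bound on $\Gamma$ follows from $\delta^2\le\min\{1,x^2\}+m^{-2}$. The last assertion follows from Theorem \ref{tails} and $\E\ln(1+xg_1^2)=x+O(x^2)$.
\end{proof}

Suppose, for instance, that $\lambda_1=e^{2\sigma_1t}$, while the other $\lambda_i$ stay bounded and $\Sigma$ is of order $N$. The simplest example is one hyperbolic dof together with $N-1$ harmonic oscillators. For $1\ll m\ll\sqrt N$ the index remains of order one until $t\approx\ln(N/m)/(2\sigma_1)$. It then falls doubly exponentially,
\[
\LDI_m(t)=\exp\Bigl(-(1+o(1))\frac{m}{2\Sigma}\,e^{2\sigma_1t}\Bigr),\qquad \frac1m\ll x\ll1 .
\]
For large $m$, a fixed threshold is therefore crossed before the regime (\ref{classical}) has begun.

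Finally we consider the late stage. The next hypotheses hold at all large times on an orbit whose exponents $\sigma_i=\lim(2t)^{-1}\ln\lambda_i$ satisfy $\sigma_1>\sigma_2$ and, if $m<n$, also $\sigma_m>\sigma_{m+1}$. We write $\gamma$ for Euler's constant.

\begin{corollary}\label{late}
If $\varepsilon_m\le1$ and $x\ge m^2$, then Theorem \ref{main} holds with $\mu$ and $\Delta^2$ replaced by
\[
\sum_{i=2}^m\ln\frac{\lambda_i}{\lambda_1}+\ln K_{m,n}
\qquad\text{and}\qquad
\frac{\pi^2m}2-\frac{2m^2}n+2\ln(1+\nu_0),
\]
where
\[
K_{m,n}=\frac{(2e^\gamma n)^m}{\binom nm(1+\nu_0)}\ \ge\ \frac{(2e^\gamma)^m\,m!}{1+m}.
\]
\end{corollary}

\begin{proof}
We have $\ln A=\ln\lambda_1+\ln g_1^2+R$ with $R=\ln(1+\eta/g_1^2)$. Here $\eta=\sum_{i\ge2}\lambda_ig_i^2/\lambda_1$ is independent of $g_1$, and $\E\eta\le m^{-2}$. The density of $g_1$ is bounded, so for $q=1,2$,
\[
\E R^q\le C\,\E\sqrt\eta\int_0^\infty\ln^q(1+y^{-2})\,dy\le C/m .
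\]
Since $\E\ln g_1^2=-\ln(2e^\gamma)$, we get $b=\ln\lambda_1-\ln(2e^\gamma n)+O(1/m)$. Then (\ref{gap}) gives the stated mean up to $O(1)$.

By (\ref{seminorm}), $(\Delta^2-2\ell)^{1/2}$ is a seminorm of $\ln A$ which ignores constants and is at most $\sqrt m$ times the $L^2$ norm. Dropping $R$ therefore changes it by $O(1)$. For $\ln g_1^2$ one has $\tau^2=\pi^2/2$ and $(a_i)=(1,0,\dots,0)$. Also $\ell=\ln(1+\nu_0)+O(1)$. So $\Delta$ differs by $O(1)$ from the square root of the stated variance.
\end{proof}

If (\ref{classical}) is read with the finite-time exponents $(2t)^{-1}\ln\lambda_i$, its constant of proportionality is thus approximately log-normal for large $m$. Its typical value $K_{m,n}^{1/2}$ exceeds $\sqrt{m!}$ and is the same for all systems of the given dimension.

\section{Conclusions}\label{sec:con}

We have proved that the logarithm of the LDI, and equally of the GALI, is Gaussian up to an error of bounded mean square. Its mean and variance are the explicit functions (\ref{params}) of the singular values of the tangent map. The earlier laws give rates of decay for particular kinds of orbits at fixed dimension and long times. The present one gives the value of the index, and its dependence on the initial vectors, for every orbit, time, order and dimension.

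The difference is greatest for the large systems for which the LDI was designed. There the level of $\LDI_N$ on a torus is exponentially small, the first response to a localized instability is delayed and then doubly exponential, and the eventual exponential decay carries a factorially large prefactor.

We have not evaluated the absolute constants, and all statements refer to exact arithmetic. When $\Delta$ stays bounded, the law fixes the index up to a factor bounded in probability, but it does not identify the distribution of that factor.

\end{document}
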